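\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\M{\mathcal{M}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\Ql{\ov{\Q}_\ell}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\RigDA}{RigDA}

\begin{document}
\title[Schur indices of discrete series]{On the Schur indices of the discrete series of inner forms of $GL_n$}
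\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Schur algebra of a discrete series representation of any inner form of $GL_n$ over a non-archimedean local field in terms of its Langlands parameter. The formula contains a correction term, which is a multiple of the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. This answers the rationality question of Prasad and Ramakrishnan, which remained open at the places above $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this article we compare the fields of definition of the two sides of the local Langlands correspondence for inner forms of $GL_n$. The two sides have the same field of rationality. In general neither can be realized over this field, and the problem is to relate the two obstructions.

Let $F$ be a non-archimedean local field of residue characteristic $p$, with Weil group $W_F$. Let $\pi$ be a discrete series (i.e. essentially square integrable) representation of $GL_n(F)$ whose central character takes algebraic values. Put
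\[\sigma=\rec(\pi)\otimes|\cdot|^{(1-n)/2},\]
where $\rec$ is the correspondence of \cite{HT}, so that uniformizers correspond to geometric Frobenius elements. The Weil-Deligne representation $\sigma$ is indecomposable. We denote by $r$ its length as a representation of $W_F$. Thus $r$ divides $n$, and $r=1$ exactly when $\pi$ is supercuspidal.

For $j\in\Z$ let $A_j$ be the central simple $F$-algebra of degree $n$ and invariant $j/n$, let $G_j=A_j^\times$, and let $\pi_j$ be the Jacquet-Langlands transfer of $\pi$ to $G_j$, cf. \cite{DKV, Bad}. The maps $\pi\mapsto\pi_j$ and $\pi\mapsto\sigma$ commute with automorphisms of $\C$, the first by the character identity and the second by \cite{He}. So all these representations have the same field of rationality $E$, which is a number field. The obstructions to realizing them over $E$ are classes
\[[\pi_j],\ [\sigma]\in\Br(E),\]
whose orders are the Schur indices. One always has $[\pi_0]=0$, but $[\sigma]$ and the other $[\pi_j]$ are often non zero.

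For self-dual $\pi$, the invariants of these classes at the real places tell whether the representations are orthogonal or symplectic. Prasad and Ramakrishnan determined the relation between these signs in \cite{PR}, and raised there the question of the relation between the Brauer classes. Mieda gave a geometric treatment of the signs by means of the Lubin-Tate tower, cf. \cite{Mi2}. For division algebras, Suzuki \cite{Su} found the relation between the Hasse invariants at all places not above $p$, and at the places above $p$ under additional hypotheses. The difficulty at $p$ is that the correspondence is realized in $\ell$-adic cohomology with $\ell\neq p$, and that the reciprocity law controls only the sum of the invariants above $p$.

Let $B$ be the quaternion algebra over $\Q$ ramified exactly at $p$ and $\infty$. We write $[B]$ for its class in the Brauer group of any extension of $\Q$. We shall prove the following formula.

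\begin{theorem}\label{T:main}
For every $\pi$ as above and every integer $j$, we have
\[[\pi_j]+j[\sigma]=j(n-r)[B]\]
in $\Br(E)$.
\end{theorem}

There is no restriction on $p$, on the ramification of $\pi$, or on the inner form. The new part of the theorem is the equality of the invariants above $p$. Our argument treats all finite places together, and at the real places we use the sign formula of \cite{PR}.

\begin{corollary}\label{C:index}
The Schur index of $\pi_j$ is the order of $j([\sigma]+(n-r)[B])$. In particular, the transfers of $\pi$ to the various division algebras of degree $n$ can be realized over exactly the same fields. If $n-r$ is even, these are the fields over which $\sigma$ can be realized.
\end{corollary}

As an example, let $\sigma$ come from an elliptic curve with potentially good reduction, and assume that it is irreducible. The reduction is then supersingular, and $W_F$ acts through its algebra of endomorphisms, which is $B$. So $[\sigma]=[B]$, and the theorem says that the associated representation of the quaternion algebra over $F$ is realized over $\Q$.

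The proof extends this example. Serre observed that the first cohomology of a supersingular elliptic curve has no $\Q$-structure compatible with its endomorphisms, and the invariant at $p$ of the obstruction is the slope $1/2$. The same algebra $B$ is known to occur for the cuspidal unipotent representations of finite unitary groups, cf. \cite{Oh, Lu}. We prove a statement of this kind for the cohomology of an arbitrary quasi-compact smooth rigid space with a group action. For this we need a crystalline counterpart of its $\ell$-adic cohomology. We obtain it from the weight complex of the rigid analytic motive, using \cite{Ay, AGV, BGV, Bon}. The use of weight spectral sequences to compare traces goes back to T. Saito \cite{Sa}, and for rigid spaces to Mieda \cite{Mi1}. We apply the result to quasi-compact pieces of the Rapoport-Zink space on which $G_j\times G_{j+1}$ acts. This shows that a certain Brauer class is killed by a certain multiplicity. Finally, a symmetry of Hecke operators reduces the computation of this multiplicity to the Lubin-Tate case, where it equals $\pm1$.

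The article is organized as follows. Section 2 fixes the conventions on Brauer classes. Section 3 contains the theorem on rigid spaces. In section 4 we introduce the Rapoport-Zink spaces and compute the multiplicity, and in section 5 we express it through quasi-compact spaces by $p$-adic uniformization. Theorem \ref{T:main} and its corollary are proved in section 6. Until the end of that section, $F$ has characteristic zero.

\section{Brauer classes of representations}
Let $K$ be a field of characteristic zero, $\Lambda$ a group, and $V$ a representation of $\Lambda$ over $\ov K$.

\begin{definition}
Let $\beta\in\Br(K)$. We say that $V$ is $\beta$-rational if there are a finite Galois extension $K'/K$, a $K'$-form $V'$ of $V$, and for $s\in\Gal(K'/K)$ an $s$-semilinear $\Lambda$-automorphism $u_s$ of $V'$, such that
\[u_su_t=c(s,t)u_{st}\]
for a $2$-cocycle $c$ with values in $K'^\times$ and with class $\beta$.
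\end{definition}

The property is preserved by restriction to a subgroup, by taking invariants under a normal subgroup, and by extension of $K$. The classes add under tensor products, and change sign under passage to the contragredient of a finite dimensional or admissible representation.

\begin{lemma}\label{L:det}
If $V$ is $\beta$-rational and $V^\Lambda$ has finite dimension $m$, then $m\beta=0$.
\end{lemma}
\begin{proof}
The $u_s$ act on the line $\bigwedge^m(V')^\Lambda$ with cocycle $c^m$, which is therefore a coboundary.
\end{proof}

Let $V$ be an irreducible admissible representation over $\ov\Q$ which is defined over a number field, and whose isomorphism class is fixed by $\Gal(\ov\Q/E)$. By Schur's lemma it is $\beta$-rational for a unique class $\beta=[V]\in\Br(E)$. It is realized over an extension of $E$ if and only if this extension splits $[V]$. This defines $[\pi_j]$. Since $\pi_0=\pi$ is generic, it has a line of new vectors \cite{JPSS}, and lemma \ref{L:det} gives
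\begin{equation}\label{E:zero}
[\pi_0]=0.
\end{equation}
The representation $\sigma$ is the tensor product of the irreducible representation $\ker N$ with a special representation of dimension $r$ defined over $\Q$. So $\sigma$ and $\ker N$ have the same fields of rationality and of definition, and $[\sigma]=[\ker N]$. All irreducible constituents of $\sigma$ are integral Tate twists of $\ker N$, and have the same class.

From now on we fix a prime $\ell\neq p$ and an isomorphism $\Ql\simeq\C$. Let $C$ be a completed algebraic closure of $F$ and $k$ its residue field. An upper index $ss$ denotes semisimplification.

\section{The cohomology of quasi-compact rigid spaces}
Let $U$ be a quasi-compact separated smooth rigid space over $C$, of pure dimension. Let $\Lambda$ be a group with a homomorphism to $W_F$, which acts on $U$ compatibly with the action of $W_F$ on $C$. We assume that $U=U_0\otimes_{F'}C$ for a finite extension $F'/F$, and that some $\lambda_0\in\Lambda$ acts as $id\otimes w_0$, where $w_0\in W_{F'}$ is not in the inertia group.

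\begin{theorem}\label{T:rigid}
Let $E$ be a number field, $\beta\in\Br(E)$, and $\theta$ a $\beta$-rational finite dimensional semisimple representation of $\Lambda$. Assume that there is an integer $a$ such that every eigenvalue of $\theta(\lambda_0)$ is the product of $|w_0|^{a/2}$ with a root of unity. Put
\[m=\sum_i(-1)^i\dim\big(H^i_c(U,\Ql)^{ss}\otimes\theta\big)^\Lambda.\]
Then $m(\beta+a[B])$ is trivial at every finite place of $E$.
\end{theorem}

We first recall what we need about motives. Let $\DA(k)$ and $\RigDA(C)$ be the categories of compact \'etale motives over $k$ and of compact rigid analytic motives over $C$, with coefficients in $\Q$. The space $U$ has a motive in $\RigDA(C)$. Lifting smooth $k$-schemes to formal schemes and taking generic fibers defines a functor $\xi:\DA(k)\to\RigDA(C)$. We use the following facts, all of which are functorial in $C$.
\begin{enumerate}
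\item The image of $\xi$ generates $\RigDA(C)$ as a thick subcategory, and
\[\Hom(\xi P,\xi Q)\simeq\Hom(P,Q)\oplus\Hom(P,Q(-1)[-1]),\]
where the first summand is given by $\xi$. See \cite{Ay}, \cite{AGV} section 3, and \cite{BGV}.
\item $\RigDA(C)$ is the filtered colimit of the categories $\RigDA(F'')$ for $F''/F$ finite, cf. \cite{AGV} section 2.8.
\item The $\ell$-adic cohomology of quasi-compact smooth spaces extends to a cohomological functor on $\RigDA(C)$. Its composite with $\xi$ is the $\ell$-adic cohomology over $k$. See \cite{BV}, \cite{AGV} section 2.10, and \cite{BGV}.
\end{enumerate}
If $P,Q$ are Chow motives, then $\Hom(P,Q[i])=0$ for $i>0$, and $Q(-1)[-2]$ is again a Chow motive. So by (1) the functor $\xi$ is fully faithful on Chow motives, and $\Hom(\xi P,\xi Q[i])=0$ for $i>0$. As observed in \cite{BGV}, it follows from \cite{Bon} theorem 4.3.2 that $\RigDA(C)$ has a bounded weight structure whose heart is the category of Chow motives over $k$.

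Thus a motive $M$ has a weight complex $P_\bullet$, which is a bounded complex of Chow motives. A morphism of motives induces a chain map of weight complexes. This chain map is not unique, but for every additive functor $H$ from Chow motives to vector spaces, the cohomology of $H(P_\bullet)$ is functorial in $M$. For $\ell$-adic cohomology it is the $E_2$-term of the weight spectral sequence, which converges to the cohomology of $M$ and is functorial from $E_2$ on. For these assertions see \cite{Bon} sections 2.4 and 3.2.

\begin{proof}[Proof of theorem \ref{T:rigid}]
By Poincar\'e duality we may replace $H^i_c$ by $H^i$. This replaces $\theta$ by a Tate twist of its dual, so it changes $\beta$ into $-\beta$ and preserves the parity of $a$.

Let $P_\bullet$ be the weight complex of the motive of $U$. For a prime $l\neq p$ let $H^*_l$ be $l$-adic cohomology over $k$, and let $H^*_p$ be crystalline cohomology, with coefficients in $L=W(k)[1/p]$. For every prime $l$ put
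\[N_l^{s,t}=H^s\big(H^t_l(P_\bullet)\big).\]

Let $\lambda\in\Lambda$ have image $w\in W_F$. It gives an isomorphism between $U$ and its base change along $w$. The weight complex of this base change is the base change of $P_\bullet$ along the automorphism of $k$ induced by $w$, which is an integral power of Frobenius. The relative Frobenius is a natural isomorphism between a Chow motive and its Frobenius twist. Composing with the appropriate power of it, we get a chain endomorphism $\wt\lambda$ of $P_\bullet$.

Relative Frobenius maps compose with each other and commute with correspondences. So we obtain a linear action of $\Lambda$ on each $N^{s,t}_l$. For $l=p$ it commutes with the crystalline Frobenius $\varphi$, since it is given by correspondences. For $l=\ell$ it is the action for which the weight spectral sequence is equivariant, since the absolute Frobenius acts trivially on \'etale cohomology.

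By the Lefschetz formula, the alternating trace of a correspondence is a rational number which does not depend on $l$, including $l=p$. Applying this to the components of $\wt\lambda$, we see that the virtual representations
\[\sum_i(-1)^iH^i(U,\Q_\ell)\quad\text{and}\quad\sum_{s,t}(-1)^{s+t}N_l^{s,t}\]
of $\Lambda$ all have the same $\Q$-valued character. Let $v$ be a place of $E$ above $l$. Extend scalars to an algebraically closed field containing $E_v$ and the coefficients of $H^*_l$. By linear independence of characters,
\begin{equation}\label{E:m}
m=\sum_{s,t}(-1)^{s+t}\dim\big((N_l^{s,t})^{ss}\otimes\theta\big)^\Lambda.
\end{equation}

If $l\neq p$, the representations $N_l^{s,t}$ are defined over $\Q_l$. By lemma \ref{L:det} each term of (\ref{E:m}) kills $\beta_v$, and $[B]_v=0$. This proves the theorem at $v$.

Now let $l=p$. By (2), the finitely many objects and morphisms which define $P_\bullet$ descend to a finite extension of $F'$. A suitable power of $w_0$ fixes this extension. For the corresponding power of $\lambda_0$, the chain map constructed above is therefore a power of the Frobenius endomorphism of a model of $P_\bullet$ over a finite field. Hence, up to a sign fixed by the conventions, the slopes of the isocrystal $N^{s,t}_p$ are the valuations of the eigenvalues of $\lambda_0$ divided by the valuation of $|w_0|$.

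The slope decomposition is stable under $\Lambda$. By the hypothesis on $\theta$, only one isoclinic part $N$ of $N_p^{s,t}$ contributes to (\ref{E:m}), and its slope is $a'/2$ with $a'=\pm a$. The socle filtration of $N$ as a representation of $\Lambda$ is stable under $\varphi$, so $N^{ss}$ is again an isocrystal of slope $a'/2$ with a commuting action of $\Lambda$. By the Dieudonn\'e-Manin classification,
\[N_0=\{x\in N^{ss}\mid\varphi^2x=p^{a'}x\}\]
is a $\Q_{p^2}$-form of $N^{ss}$. On it $\varphi$ is a semilinear $\Lambda$-automorphism with square $p^{a'}$. Thus $N_0\otimes_{\Q_{p^2}}\ov\Q_p$ is rational for the class of the cyclic algebra $(\Q_{p^2}/\Q_p,p^{a'})$, which is $a[B]\in\Br(\Q_p)$. By lemma \ref{L:det}, each term of (\ref{E:m}) kills $\beta_v+a[B]_v$.
\end{proof}

\section{A character identity}
Let $Bun_n$ be the stack of vector bundles of rank $n$ on the Fargues-Fontaine curve of $F$, cf. \cite{FS}. For a point $b$ we write $i_b$ for the inclusion of its stratum and $G_b$ for the associated $p$-adic group. There is one semistable bundle in each degree. We number these bundles consecutively as $b_j$, in such a way that $b_0$ is trivial and $G_{b_j}=G_j$.

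Let $(M_{j,K})_{K\subset G_j}$ be the local Shimura variety which parameterizes modifications of length one between $b_j$ and $b_{j+1}$, cf. \cite{SW} lecture 24, regarded over $C$. It is a tower of smooth rigid spaces of dimension $n-1$. The group $G_j\times G_{j+1}\times W_F$ acts on it, and the diagonal $F^\times\subset G_j\times G_{j+1}$ acts trivially. For $j=0$ it is the Lubin-Tate tower. For a representation $\rho$ of $G_{j+1}$ of finite length put
\[R_j(\rho)=\varinjlim_KR\Gamma_c(M_{j,K},\Ql)\otimes^{L}_{G_{j+1}}\rho.\]

We shall use the following results on the category $D=D_{lis}(Bun_n,\Ql)$, from \cite{FS} sections VII.7, IX.2, IX.3 and IX.5--IX.7.
\begin{itemize}
\item The stalk functor $i_b^*:D\to D(G_b)$ has a fully faithful left adjoint $i_{b\sharp}$, whose values are supported on the generizations of $b$. An object is compact if and only if it has finite support and compact stalks.
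\item Let $T$ be the Hecke operator given by the above modifications. It has a two-sided adjoint $T^\vee$. Both preserve compact objects, and objects with admissible stalks. The group $W_F$ acts on $T$, and $T\circ T$ has an automorphism which exchanges the two actions of $W_F$.
\item $R_j(\rho)=i_{b_j}^*T\,i_{b_{j+1}!}\rho$, after normalizing $T$ by a shift and a twist which do not depend on $j$. In particular $R_j(\rho)$ has cohomology of finite length.
\item The excursion operators act on $D$, and commute with all these functors. They attach a semisimple parameter of dimension $n$ to each irreducible representation of each $G_b$, compatibly with parabolic induction and with twisting by characters.
\end{itemize}
For the groups $G_j$ these parameters are the usual ones, by \cite{HKW} theorem 6.6.1. We write $\phi=\rec(\pi)^{ss}$. Then $\pi_j$ is the only discrete series representation of $G_j$ with parameter $\phi$.

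Let $\omega$ be the central character of $\pi$. For a representation $X$ of $G_j$ of finite length with central character $\omega$, put
\[e_j(X)=\sum_i(-1)^i\dim\Ext^i_{G_j,\omega}(\pi_j,X).\]
By \cite{ScSt} this is the elliptic pairing of the two characters. In particular $e_j(\pi_j)=1$, and $e_j$ vanishes on the other discrete series and on properly induced representations. The standard modules form a basis of the Grothendieck group, cf. \cite{DKV}. So if all constituents of $X$ have parameter $\phi$, then
\begin{equation}\label{E:ell}
X\equiv e_j(X)\,\pi_j\quad\text{modulo properly induced representations.}
\end{equation}
The complex $R_j(\pi_{j+1})$ defines a virtual representation of $G_j\times W_F$, all of whose $G_j$-constituents have parameter $\phi$. Applying $e_j$ we get a virtual representation
\[V_j=e_j\big(R_j(\pi_{j+1})\big)\]
of $W_F$.

\begin{proposition}\label{P:mult}
For every $j$ we have $V_j=\pm\,\sigma^\vee(1-n)$ in the Grothendieck group of $W_F$.
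\end{proposition}
\begin{proof}
For $j=0$ this follows from \cite{HT} theorem VII.1.5 and Poincar\'e duality. That theorem expresses the cohomology as an alternating sum of $r$ terms. Each term is the product of an elliptic representation with one of the $r$ constituents of $\sigma^\vee(1-n)$, and the values of $e_0$ on these elliptic representations are alternately $1$ and $-1$.

For every $j$, theorem 1.0.2 of \cite{HKW} says that the character of $R_j(\pi_{j+1})$ agrees with that of $\pm n\pi_j$ on the elliptic elements. Thus $\dim V_j=\pm n$. It is therefore enough to prove that
\begin{equation}\label{E:sym}
\tr(w_1|V_{j-1})\tr(w_2|V_j)=\tr(w_2|V_{j-1})\tr(w_1|V_j)
\end{equation}
for all $w_1,w_2\in W_F$. Indeed, for $w_2=1$ this gives $V_j=\pm V_{j-1}$.

Let $G^0\subset G_{j-1}$ be the subgroup of elements whose reduced norm is a unit. Let $\wt\pi$ be the compact induction to $G_{j-1}$ of $\pi_{j-1}|_{G^0}$, that is, the universal unramified twist of $\pi_{j-1}$. It is finitely generated, hence compact. Put
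\[\mathcal A=T^\vee i_{b_{j-1}!}\wt\pi,\qquad\mathcal B=T\,i_{b_{j+1}!}\pi_{j+1}.\]
Then $\mathcal A$ is compact and $\mathcal B$ has admissible stalks, so
\[\RHom(\mathcal A,\mathcal B)=\RHom(i_{b_{j-1}!}\wt\pi,\,TT\,i_{b_{j+1}!}\pi_{j+1})\]
is a perfect complex. Let $w_1$ act through the outer $T$, hence by adjunction through $\mathcal A$, and let $w_2$ act through $\mathcal B$. The trace $\Theta(w_1,w_2)$ on this complex is symmetric in $w_1$ and $w_2$. We compute it stratum by stratum.

Choose a quasi-compact open substack containing the support of $\mathcal A$, and a closed point $b$ of it. Take the cone of $i_{b\sharp}i_b^*\mathcal A\to\mathcal A$, remove $b$, and repeat. This writes $\mathcal A$, functorially, as a finite successive extension of objects $i_{b\sharp}Y_b$ with $Y_b\in D(G_b)$ compact. All these $b$ may be taken in the connected component of $b_j$. For an admissible representation $X$ of $G_b$ put
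\[f_b(X)=\tr\big(w_1|\RHom_{G_b}(Y_b,X)\big).\]
Then
\begin{equation}\label{E:strata}
\Theta(w_1,w_2)=\sum_b\sum_Xf_b(X)\tr\big(w_2\,|\,[i_b^*\mathcal B:X]\big).
\end{equation}
Here $X$ runs through the irreducible representations of $G_b$, and $[i_b^*\mathcal B:X]$ is the virtual multiplicity space. Only finitely many terms are non zero, since $Y_b$ lies in finitely many Bernstein components.

We claim that $f_b(X)=0$ if $b$ is not semistable, and also if $X$ is properly induced from an irreducible representation. In both cases $X$ belongs to an algebraic family $X_\chi$. It is indexed by the unramified characters $\chi$ of a Levi subgroup of $G_b$, possibly $G_b$ itself, which has at least two factors. As $Y_b$ is compact, $f_b(X_\chi)$ is the trace of an endomorphism of a perfect complex on the torus of the $\chi$. So it is a regular function of $\chi$. An excursion operator which vanishes on all unramified twists of $\phi$ kills $\wt\pi$, and so acts nilpotently on $Y_b$. The parameter of $X_\chi$ has at least two summands which are twisted independently. For generic $\chi$ it is therefore outside the curve of unramified twists of $\phi$, and then $\RHom(Y_b,X_\chi)=0$. This proves the claim.

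By (\ref{E:ell}), formula (\ref{E:strata}) now reads $\Theta(w_1,w_2)=f_{b_j}(\pi_j)\tr(w_2|V_j)$. Since $i_{b_j!}\pi_j$ has only one non zero stalk,
\[\RHom(Y_{b_j},\pi_j)=\RHom(\mathcal A,i_{b_j!}\pi_j)=\RHom_{G_{j-1}}\big(\wt\pi,R_{j-1}(\pi_j)\big).\]
The Euler characteristic of $\RHom(\wt\pi,X)$ vanishes for properly induced $X$, by the argument of the claim. For $X=\pi_{j-1}$ it is the Euler characteristic of $\Ext^*_{G^0}(\pi_{j-1},\pi_{j-1})$. The quotient $G_{j-1}/F^\times G^0$ is finite abelian. So by the orthogonality of discrete series this is the number $t>0$ of unramified characters which fix $\pi_{j-1}$. Using (\ref{E:ell}) once more, we get
\[\Theta(w_1,w_2)=t\,\tr(w_1|V_{j-1})\tr(w_2|V_j).\]
This proves (\ref{E:sym}).
\end{proof}

\section{The cohomology of Rapoport-Zink spaces}
Fix $j$. Let $\tau$ be an irreducible constituent of $\sigma^\vee(1-n)$. It has field of rationality $E$ and class $[\tau]=-[\sigma]$. The constituents of $\sigma$ are pairwise distinct, so by proposition \ref{P:mult} the multiplicity of $\tau$ in $V_j$ is $\pm1$. In this section we write this multiplicity as a sum of integers of the kind considered in theorem \ref{T:rigid}.

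Let $x$ run through representatives of the $G_j$-orbits of facets of the reduced building of $G_j$, and let $P_x$ be the stabilizer of $x$. By the resolution of Schneider and Stuhler \cite{ScSt}, there are compact open normal subgroups $K_x\subset P_x$ such that
\begin{equation}\label{E:SS}
e_j(X)=\sum_x(-1)^{\dim x}\dim\Hom_{P_x}(\gamma_x,X).
\end{equation}
Here $\gamma_x$ is $\pi_j^{K_x}$ twisted by the orientation character of $x$. It is $[\pi_j]$-rational.

The facet $x$ corresponds to a lattice chain. Let $\M_x$ be the basic formal Rapoport-Zink space of EL type attached to this chain, with signature $(1,n-1)$ at one embedding of $F$ and $(0,n)$ at the others, cf. \cite{RZ} chapter 3. By \cite{SW} corollary 24.3.5, $M_{j,K_x}$ is a finite \'etale covering of its geometric generic fiber. The group
\[\Lambda_x=P_x\times G_{j+1}\times W_F\]
acts on both, where $W_F$ acts through the Weil descent datum.

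For an irreducible component $Y$ of $\M_{x,red}$, let $O_Y$ be the complement of the union of the components which do not meet $Y$. It is a quasi-compact open neighborhood of $Y$. Let $\mathcal N_x$ be the set of non empty finite sets $\alpha$ of components for which $O_\alpha=\bigcap_{Y\in\alpha}O_Y$ is non empty. Let $\Lambda_\alpha\subset\Lambda_x$ be the stabilizer of $\alpha$, and $T_\alpha\subset M_{j,K_x}$ the tube over $O_\alpha$.

\begin{lemma}\label{L:pieces}
\begin{enumerate}
\item $G_{j+1}$ has finitely many orbits on $\mathcal N_x$, with compact open stabilizers.
\item For each $\alpha$ there is a quasi-compact open subspace $U_\alpha\subset T_\alpha$, stable under $\Lambda_\alpha$, such that $H^*_c(U_\alpha,\Ql)\to H^*_c(T_\alpha,\Ql)$ is an isomorphism.
\item Given finitely many pairs $(x,\alpha)$, there is an element $\lambda_0=(1,z,w_0)$, with $z\in F^\times$ and $|w_0|\neq1$, which lies in each $\Lambda_\alpha$ and acts on each $U_\alpha$ as $id\otimes w_0$ for a model over a finite extension of $F$.
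\end{enumerate}
\end{lemma}
\begin{proof}
Choose a totally real field which has only one place above $p$, with completion $F$, and an imaginary quadratic field in which $p$ splits. Over their compositum choose a unitary PEL datum which induces our local datum at $p$. This is possible because no condition is imposed at the other finite places. Its basic locus is non empty, since it contains the reduction of a special point whose torus is elliptic at $p$.

By the uniformization theorem (\cite{RZ} theorem 6.30), the completion along the basic locus is a finite union of quotients of copies of $\M_x$ by discrete subgroups of $G_{j+1}$. The basic locus is of finite type, so there are finitely many orbits of components. Moreover $\M_{x,red}$ is locally of finite type with projective components, and $G_{j+1}$ acts on it continuously and properly, cf. \cite{RZ} chapter 2. This gives (1).

If the level outside $p$ is small enough, $O_\alpha$ embeds into the quotient. Then $T_\alpha$ is the inverse image, in a Shimura variety with level at $p$, of the tube of a locally closed subscheme of the special fiber. For rational $\varepsilon>0$, consider the subspace of $T_\alpha$ on which $|f|\leq|p|^\varepsilon$ for all local sections $f$ of the largest ideal of definition of $\M_x$. It is quasi-compact and stable under $\Lambda_\alpha$. By Huber's finiteness theorems in characteristic zero \cite{Hu1, Hu2}, it has the same compactly supported cohomology as the tube for $\varepsilon$ small. This gives (2).

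The slope homomorphism of the local datum is central. By \cite{RZ} theorem 3.49, the Weil descent datum is effective on the quotient of $\M_x$ by a sufficiently divisible power of the central element $p\in G_{j+1}$. For a large power, $O_\alpha$ embeds into this quotient, and its image is defined over a finite field. This gives (3) for the image of $U_\alpha$ in the generic fiber of $\M_x$. The ratio of the valuations of $z$ and $w_0$ is determined by the slope, so one element works for all $(x,\alpha)$. The finite \'etale covering $U_\alpha$ and its finitely many deck transformations descend to a finite extension. So (3) holds after replacing $\lambda_0$ by a power.
\end{proof}

\begin{proposition}\label{P:step}
The class $[\pi_{j+1}]-[\pi_j]+[\sigma]+(n-r)[B]$ is trivial at every finite place of $E$.
\end{proposition}
\begin{proof}
As in \cite{Fa} chapter 4, we compute $R\Gamma_c(M_{j,K_x},\Ql)$ by the alternating \v{C}ech complex of the covering by the tubes over the $O_Y$. By lemma \ref{L:pieces} it is bounded. Its terms are finite sums of compact inductions, from $\Lambda_\alpha$ to $\Lambda_x$, of the complexes $R\Gamma_c(U_\alpha,\Ql)\otimes sgn_\alpha$. Here $sgn_\alpha$ is the sign of the action of $\Lambda_\alpha$ on $\alpha$.

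The group $\Lambda_\alpha\cap(P_x\times G_{j+1})$ is compact modulo the diagonal $F^\times$, which acts trivially on $U_\alpha$ and on $\gamma_x^\vee\otimes\pi_{j+1}$. So taking its invariants is exact on the representations in question. The image of $\Lambda_\alpha$ in $W_F$ has finite index, and its image in $G_{j+1}$ is compact modulo the center. Choose a compact open subgroup $J_\alpha\subset G_{j+1}$ which is normal in $\Lambda_\alpha$, and which acts trivially on $\alpha$ and on $H^*_c(U_\alpha,\Ql)$. Put
\[\theta_\alpha=sgn_\alpha\otimes\big(\gamma_x^\vee\boxtimes\pi_{j+1}^{J_\alpha}\boxtimes\tau^\vee\big)|_{\Lambda_\alpha}.\]
This representation is finite dimensional. It has finite image modulo scalars, so it is semisimple. It is $\beta$-rational for
\[\beta=[\pi_{j+1}]-[\pi_j]+[\sigma].\]
By (\ref{E:SS}) and Frobenius reciprocity, the multiplicity of $\tau$ in $V_j$ is
\begin{equation}\label{E:sum}
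\pm1=\sum_x\ \sum_{\alpha\in\Lambda_x\backslash\mathcal N_x}(-1)^{\dim x+|\alpha|-1}\sum_i(-1)^i\dim\big(H^i_c(U_\alpha,\Ql)^{ss}\otimes\theta_\alpha\big)^{\Lambda_\alpha}.
\end{equation}

It remains to find the eigenvalues of $\theta_\alpha(\lambda_0)$. Up to sign they are those of $\omega(z)\tau^\vee(w_0)$. Replace $\pi$ by its twist by an unramified character $\chi$, and $\tau$ by the corresponding twist. The eigenvalues are multiplied by $\chi(z^n\mathrm{Art}^{-1}(w_0))$. Formula (\ref{E:sum}) holds for every $\chi$, with the same spaces $U_\alpha$. If $z^n\mathrm{Art}^{-1}(w_0)$ were not a unit, then for a suitable $\chi$ the element $\lambda_0$ would have no fixed vector in any term of (\ref{E:sum}), a contradiction. So the eigenvalues do not depend on $\chi$, and to compute them we may assume that $\omega$ has finite order.

In this case the constituents of $\rec(\pi)$ are the representations $\tau_0\otimes|\cdot|^{(r-1)/2-i}$ for $0\leq i<r$, where $\tau_0$ has finite image. Hence $\tau^\vee=\tau_0\otimes|\cdot|^{a/2}$ with $a\equiv n-r\pmod 2$. Thus theorem \ref{T:rigid} applies to every pair $(x,\alpha)$, with the same $\beta$ and the same $a$. At a finite place, each inner sum of (\ref{E:sum}) kills $\beta+(n-r)[B]$. So does their alternating sum, which is $\pm1$.
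\end{proof}

\section{The Schur indices}
For an irreducible self-dual representation $X$, put $c(X)=1$ if $X$ is orthogonal and $c(X)=-1$ if it is symplectic. We regard the parameter $\rec(\pi)$ as an irreducible representation of $W_F\times SL_2(\C)$.

\begin{theorem}[\cite{PR}]\label{T:PR}
Assume that $\pi$ is self-dual, and let $m=\gcd(j,n)$, so that $A_j$ is an algebra of $m\times m$ matrices over a division algebra. Then
\[c(\pi_j)=(-1)^{n-m}c(\rec(\pi))^m.\]
\end{theorem}

\begin{proof}[Proof of theorem \ref{T:main}]
Assume first that $F$ has characteristic zero. By (\ref{E:zero}), proposition \ref{P:step} and induction on $|j|$, the formula holds at all finite places of $E$.

Let $v$ be a real place, and extend it to an embedding $\ov\Q\subset\C$. Then $\pi$ is isomorphic to its complex conjugate. A twist by a real power of $|\det|$ changes none of the classes in $\Br(\R)$. So we may assume that $\pi$ is unitary, and hence self-dual. Identify $\Br(\R)$ with $\{\pm1\}$. Comparing the invariant bilinear and hermitian forms, we find $[\pi_j]_v=c(\pi_j)$. Write $\rec(\pi)=\tau_0\boxtimes \mathrm{Sym}^{r-1}$. In the same way
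\[[\sigma]_v=c(\tau_0)=(-1)^{r-1}c(\rec(\pi)).\]
As $[B]_v=-1$, the formula to be proved at $v$ is
\[c(\pi_j)=\big((-1)^{n-1}c(\rec(\pi))\big)^j.\]
If $n$ is even, then $m\equiv j\pmod2$, and this is theorem \ref{T:PR}. If $n$ is odd, then $c(\rec(\pi))=1$ and $m$ is odd, so both sides equal $1$. The formula thus holds at all places, and therefore in $\Br(E)$.

Now let $F$ have characteristic $p$. We use the method of close fields. Choose a $p$-adic field $F'$ which is sufficiently close to $F$ in terms of the depth of $\pi$, and let $G_j'$ be the inner form over $F'$ with the same invariant. Deligne \cite{De} identifies the quotients of $W_F$ and $W_{F'}$ by deep ramification subgroups. Badulescu \cite{Bad} identifies the Hecke algebras of $G_j$ and $G_j'$ for corresponding principal congruence subgroups. His isomorphism matches characteristic functions of double cosets, so it is defined over $\Q$. By \cite{ABPS} section 6, these identifications are compatible with the local Langlands correspondences. The field of rationality and the Brauer class of an irreducible representation are those of the Hecke module of its invariants, when this module is non zero. So $E$, $r$, $[\pi_j]$ and $[\sigma]$ are unchanged in passing from $F$ to $F'$, and the formula for $F$ follows from the formula for $F'$.
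\end{proof}

\begin{proof}[Proof of corollary \ref{C:index}]
Put $\delta=[\sigma]+(n-r)[B]$, so that $[\pi_j]=-j\delta$. Over a number field the index of a Brauer class equals its order, which gives the first assertion. Since $\pi_n=\pi_0$, we have $n\delta=0$. The algebra $A_j$ is a division algebra exactly when $j$ is prime to $n$. In this case $[\pi_j]$ and $\delta$ generate the same subgroup of $\Br(E)$, so they have the same splitting fields. Finally $\delta=[\sigma]$ if $n-r$ is even.
\end{proof}

\end{document}
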